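\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand\hra{\hookrightarrow}
\def\di{\partial}
\def\bs{\setminus}
\def\e{\epsilon}

\numberwithin{equation}{section}

\begin{document}
\title[Interpolation by shears]
{Interpolation for proper holomorphic embeddings \\ by polynomial shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Forstneri\v c, Ivarsson, Kutzschebauch
and Prezelj that a Stein manifold of dimension $n>1$ embeds properly into $\C^m$,
$m\ge\left[\frac{3n}{2}\right]+1$, with prescribed values along a discrete sequence.
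Explicit polynomial shears take the place of Anders\'en-Lempert theory.
\end{abstract}
\maketitle

\section{Introduction}
Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sch} showed that
$N=\left[\frac{3n}{2}\right]+1$ holomorphic functions suffice to embed any
Stein manifold of dimension $n>1$ properly into a Euclidean space, and examples of
Forster \cite{Fs} rule out a smaller number. Interpolation on a discrete set costs no
further dimension. This was proved by Prezelj \cite{Pr} for even $n$, and by
Forstneri\v c, Ivarsson, Kutzschebauch and Prezelj \cite{FIKP} in general.
Our purpose is to give a simpler proof of their theorem.
Throughout, a {\em discrete sequence} has neither repetitions nor accumulation points.

\begin{theorem}
\label{Main}
{\rm (\cite{FIKP}, Theorem 1.1.)}
Suppose that $X$ is a Stein manifold of dimension $n>1$ and that
$m\ge \left[\frac{3n}{2}\right]+1$. For any discrete sequences $\{a_j\}\subset X$
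and $\{b_j\}\subset\C^m$, some proper holomorphic embedding $f\colon X\hra\C^m$
satisfies $f(a_j)=b_j$ for all $j$.
\end{theorem}

The proof in \cite{FIKP} has two parts. First, the construction in \cite{Sch} is
modified so that the image of $\{a_j\}$ is {\em tame} \cite{RR}, that is, equivalent to
$\{(j,0,\ldots,0)\}$ under an automorphism. The points are then carried to their
targets by a Fatou-Bieberbach map. The second part depends on the interpolation
theorem for automorphisms due to Buzzard and Forstneri\v c \cite{BF}, and through it on
Anders\'en-Lempert theory \cite{AL}, \cite{FR}. We keep this division and simplify both parts.

\begin{theorem}
\label{Start}
For $X$, $m$ and $\{a_j\}$ as in theorem \ref{Main} there is a proper holomorphic
embedding $f_0\colon X\hra\C^m$ whose first component equals $j$ at $a_j$ for every $j$.
\end{theorem}

\begin{theorem}
\label{Shears}
Let $X\subset\C^m$ be a closed complex submanifold of codimension at least two, and let
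$a_j\in X$ lie in the hyperplane $H_j=\{z_1=j\}$ for $j=1,2,\ldots$.
Given a discrete sequence $\{b_j\}\subset\C^m$, there is a sequence of polynomial
automorphisms of $\C^m$ which converges, on a domain $\Omega\supset X$, to a
biholomorphic map $\Phi\colon\Omega\to\C^m$ with $\Phi(a_j)=b_j$ for all $j$.
\end{theorem}

These two statements imply theorem \ref{Main}. Indeed, $m-n\ge\left[\frac n2\right]+1\ge2$,
so theorem \ref{Shears} applies to $f_0(X)$. Since $f_0(X)$ is closed in $\Omega$,
the embedding $f=\Phi\circ f_0$ is proper.

The proof of theorem \ref{Shears} (\S\ref{sec2}) is elementary and self-contained.
It rests on two observations. A shear can slide the distant points $a_j$ freely within their
hyperplanes, so it is enough to make the image of $H_j$ pass through $b_j$.
This in turn is achieved by sliding along a line, and in codimension two
a count of dimensions provides lines along which one can slide while barely moving
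a given ball and a given compact part of $X$. The induction then carries a single hypothesis.
Theorem 1.3 of \cite{FIKP} allows any proper subvariety $X$. That generality is not
needed for theorem \ref{Main}, but we recover it in remark \ref{general}
by changing one step.

Theorem \ref{Main} contains the Eliashberg-Gromov-Sch\"urmann theorem, which we quote
in its relative form (theorem \ref{EGS}); this is our only deep input.
To deduce theorem \ref{Start} we put the condition at $a_j$ into the base map,
which is chosen in advance. Their construction therefore needs no modification (\S\ref{sec3}).

Several of our tools are borrowed. Moving points outside a convex set by shears goes back to
Rosay and Rudin \cite{RR}. The passage to the limit is the push-out method of Dixon and Esterle
\cite{DE}, \cite{F1999}, and the plan of matching finitely many points while expelling the others
from a ball is that of \cite{FIKP}. Expelling them by precomposing with a shear is
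a device of Wold, used for interpolation in \cite{KLW}. The count in lemma \ref{free} is
Siegel's classical argument \cite{Si}. Almost proper maps with prescribed values on a discrete set
are the starting point of \cite{Pr}.

\section{Proof of theorem \ref{Shears}}
\label{sec2}
A {\em shear} is a map $z\mapsto z+P(z)v$, where $v\in\C^m$ and the polynomial $P$
is constant in the direction of $v$. Shears generate a group $G$ of polynomial automorphisms.
Balls are closed, lines and hyperplanes are complex affine, and `fixes' means `fixes pointwise'.
We shall often use that a strict estimate for a map on a compact set $K$ survives
precomposition with a map close enough to the identity on $K$.

Call a line $\Lambda$ {\em free} from a compact set $K$ if some polynomial $P$, constant in the
direction of $\Lambda$, satisfies $P=1$ on $\Lambda$ and $|P|<1$ on $K$. Suppose in addition
that $\Lambda$ misses a finite set $F$, and choose a polynomial $S$, constant in the same direction,
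with $S=1$ on $\Lambda$ and $S=0$ on $F$. For $p,q\in\Lambda$ the shears
\begin{equation}
\label{slide}
	z\mapsto z+P(z)^k S(z)\,(p-q)
\end{equation}
take $q$ to $p$, fix $F$, and tend to the identity uniformly on $K$ as $k\to\infty$.

A line which misses a ball is free from it, with $P$ affine.
The next lemma is the only place where the codimension matters.

\begin{lemma}
\label{free}
Let $B\subset\C^m$ be a ball, and let $E$ be a compact subset of a complex submanifold
$Y\subset\C^m$ of dimension $n\le m-2$. Every line $\Lambda$ which misses $B$ is a limit of
parallel lines which are free from $B\cup E$.
\end{lemma}

\begin{proof}
Let $\pi\colon\C^m\to\C^{m-1}$ be the orthogonal projection along $\Lambda$, and let $D$ be a
closed polydisc centered at the point $\pi(\Lambda)$. If $D$ is small, some affine function
$\lambda$ satisfies $|\lambda|\ge1$ on $D$ and $|\lambda|<1$ on $\pi(B)$.
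Choose finitely many closed unit coordinate balls in $Y$, say $M$ of them with union $E'$,
such that the concentric balls of radius $1/2$ cover $E$.

Let $V_d$ be the space of polynomials on $\C^{m-1}$ of degree at most $d$ in each variable.
By the Cauchy inequalities there is a constant $R$ such that
\[
	|P|\le R^d\max_D|P| \quad\text{on } \pi(B\cup E') \qquad (P\in V_d,\ d\ge1).
\]
Take a power $u$ of $\lambda$ with $|u|<1/R$ on $\pi(B)$, and then an integer $c\ge1$ with
$|u|<2^c/R$ on $\pi(E)$.

Requiring $P\circ\pi|_Y$ to vanish to order $cd$ at the $M$ centers imposes at most $M(cd)^n$
linear conditions, whereas $\dim V_d=(d+1)^{m-1}$. Since $n<m-1$, for large $d$ there is
a solution $P\in V_d$ with $\max_D|P|=1$. The Schwarz lemma gives $|P|\le R^d2^{-cd}$ on $\pi(E)$.
Hence $|u^dP|<1$ on $\pi(B\cup E)$, while $|u^dP|\ge1$ at some point $y\in D$.
Dividing $u^dP$ by its value at $y$ shows that $\pi^{-1}(y)$ is free from $B\cup E$.
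\end{proof}

\begin{lemma}
\label{move}
Let $B$ and $E$ be as in lemma \ref{free}, let $F\subset\C^m$ be finite, let $p_1,\ldots,p_s$
be distinct points outside $B\cup F$, and let $\e>0$.
\begin{itemize}
\item[(a)] Given distinct points $q_1,\ldots,q_s$ outside $B\cup F$, there is $\theta\in G$
fixing $F$ such that $\theta(q_i)=p_i$ for all $i$ and $|\theta-\id|<\e$ on $B$.
\item[(b)] Given nonempty algebraic hypersurfaces $Z_1,\ldots,Z_s\subset\C^m$, there is $\theta\in G$
fixing $F$ such that $p_i\in\theta(Z_i)$ for all $i$ and $|\theta-\id|<\e$ on $B\cup E$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to treat $s=1$. Indeed, assume that $\e<\mathrm{dist}(p_s,B)$ and that $\Theta$ solves the
problem for $p_1,\ldots,p_{s-1}$. Then $\Theta^{-1}(p_s)$ lies outside $B$ and outside
$F'=F\cup\{\Theta^{-1}(p_i): i<s\}$. Apply the one-point case to this point, to $F'$, and to
$q_s$ or $Z_s$. If the resulting map $\theta$ is close enough to the identity, then
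$\Theta\circ\theta$ solves the problem for all $s$ points. We now drop the index.

(a) Choose nonparallel hyperplanes through $q$ and through $p$, both missing $B\cup F$,
and a point $o$ in their intersection. The lines joining $o$ to $q$ and to $p$ within these
hyperplanes miss $F$ and are free from $B$. Two shears (\ref{slide}) take $q$ to $o$ and $o$ to $p$.

(b) The directions $v$ for which the line $p+\C v$ misses $B\cup F$ form a nonempty open set.
For a generic such $v$ the hyperplane through $p$ orthogonal to $v$ misses $F$, and
the top degree part of a polynomial defining $Z$ does not vanish at $v$, so that
every line parallel to $v$ meets $Z$. Use unitary coordinates $z=(z',z_m)$ in which $v$ spans the
last axis, and write $p=(p',p_m)$. Fix a polynomial $S$ in one variable with $S(p_m)=1$ and $S=0$ on $z_m(F)$.

By lemma \ref{free} there are points $y\in\C^{m-1}$ arbitrarily close to $p'$ such that
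the line $\Lambda=\{y\}\times\C$ misses $F$ and is free from $B\cup E$. The shear
\begin{equation}
\label{tau}
	\tau(z)=\bigl(z'+S(z_m)(p'-y),\,z_m\bigr)
\end{equation}
fixes $F$ and takes $(y,p_m)$ to $p$, and $|\tau-\id|<\e$ on $B\cup E$ if $y$ is close to $p'$.
A shear (\ref{slide}) takes a point of $\Lambda\cap Z$ to $(y,p_m)$.
Following it by $\tau$ gives $\theta$.
\end{proof}

Let $X$, $\{a_j\}$ and $\{b_j\}$ be as in theorem \ref{Shears}. A pair $(\Psi,B)$, consisting of
a map $\Psi\in G$ and a ball $B$, is {\em admissible} if for every $j$
\[
	\text{either}\quad \Psi(a_j)=b_j, \quad\text{or both $\Psi(a_j)$ and $b_j$ lie outside $B$.}
\]

\begin{lemma}
\label{step}
Let $(\Psi,B)$ be admissible, let $L\subset X$ be compact, and let $\e>0$.
For every sufficiently large ball $B'$ centered at $0$ there is an admissible pair $(\Psi',B')$ with
\begin{equation}
\label{open}
	|\Psi'-\Psi|<\e \ \text{ on } K=\Psi^{-1}(B), \qquad \Psi'(L)\subset\Int B'.
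\end{equation}
\end{lemma}

\begin{proof}
Decrease $\e$ so that the closed $\e$-neighborhood $B^+$ of $B$ contains the same points $b_j$ as $B$.
Choose an integer $r\ge1$ with $|z_1|\le r$ on $K\cup L$. If $b_j\in B$ then $a_j\in K$, and
hence $j\le r$. Thus $b_j\notin B^+$ for $j>r$.

{\em Step 1: matching the first $r$ points.}
For each $j\le r$, either $\Psi(a_j)=b_j\in B$ or both points lie outside $B$.
Lemma \ref{move} (a), with $F$ the set of all $b_j\in B$, gives $\alpha\in G$ such that
$|\alpha-\id|<\e$ on $B$ and $\Psi_1=\alpha\circ\Psi$ satisfies $\Psi_1(a_j)=b_j$ for $j\le r$.
Let $B'$ be any ball centered at $0$ with $\Psi_1(L)\subset\Int B'$. Then $\Psi_1$ satisfies
(\ref{open}) in place of $\Psi'$, and $\Psi_1(K)\subset B^+$.

{\em Step 2: bringing the hyperplanes to their targets.}
The set $J=\{j>r: b_j\in B'\}$ is finite. Apply lemma \ref{move} (b) to the ball $B^+$, the sets
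$E=\Psi_1(L)\subset\Psi_1(X)$ and $F=\{b_1,\ldots,b_r\}$, and the points $b_j$ and hypersurfaces
$\Psi_1(H_j)$ for $j\in J$. We get $\beta\in G$ such that $\Psi_2=\beta\circ\Psi_1$ still satisfies
(\ref{open}), and
\[
	\Psi_2(a_j)=b_j \quad (j\le r), \qquad \Psi_2^{-1}(b_j)\in H_j \quad (j\in J).
\]

{\em Step 3: sliding within the hyperplanes.}
Choose $s>r$ such that $H_j$ misses the compact set $\Psi_2^{-1}(B')$ for all $j>s$;
then every $j\in J$ is at most $s$. For $r<j\le s$ put $c_j=\Psi_2^{-1}(b_j)$ if $j\in J$,
and otherwise let $c_j$ be any point of $H_j\bs\Psi_2^{-1}(B')$.
With $\ell_1,\ldots,\ell_s$ the Lagrange polynomials for the nodes $1,\ldots,s$, set
\[
	\sigma(z)=z+\sum_{j=r+1}^{s}\Bigl(\frac{z_1}{j}\Bigr)^k\ell_j(z_1)\,(c_j-a_j).
\]
The vectors $c_j-a_j$ have first coordinate zero, so $\sigma$ belongs to $G$ and preserves every $H_j$.
It fixes $a_1,\ldots,a_r$, takes $a_j$ to $c_j$ for $r<j\le s$, and tends to the identity uniformly on
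$\{|z_1|\le r\}$ as $k\to\infty$. Hence $\Psi'=\Psi_2\circ\sigma$ satisfies (\ref{open}) for large $k$.
If $j\le r$ or $j\in J$ then $\Psi'(a_j)=b_j$. For all other $j$, both $\Psi'(a_j)$ and $b_j$ lie outside $B'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Shears}]
Exhaust $X$ by compact sets $L_1\subset L_2\subset\cdots$. The identity map and a small ball missing both
sequences form an admissible pair. Starting from it, lemma \ref{step} produces admissible pairs
$(\Phi_k,B_k)$, $k\ge1$, where $B_k=\{|z|\le\rho_k\}$ and $\rho_{k+1}\ge\rho_k+2$, such that the sets
$K_k=\Phi_k^{-1}(B_k)$ satisfy
\[
	L_k\subset K_k, \qquad |\Phi_{k+1}-\Phi_k|<2^{-k-1}\ \text{ on } K_k.
\]
For $k\ge2$ the map $\Phi_k$ takes $K_{k-1}$ into $B_k^-=\{|z|\le\rho_k-1\}$, so $K_{k-1}\subset\Int K_k$.
Therefore $\Omega=\bigcup_k K_k$ is a domain containing $X$, and $\Phi_k$ converges locally uniformly
on $\Omega$ to a holomorphic map $\Phi$.

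We have $\Phi\circ\Phi_k^{-1}=\id+\eta_k$ with $|\eta_k|\le1/2$ on $B_k$. By the Cauchy estimates
$\eta_k$ is $\frac12$-Lipschitz on $B_k^-$. Thus $\id+\eta_k$ is injective on $B_k^-$, and by the
contraction principle its image contains $\{|z|\le\rho_k-2\}$. It follows that $\Phi$ is injective on
every $K_{k-1}$ and that $\Phi(\Omega)=\C^m$, so $\Phi$ is biholomorphic.
Finally, each $b_j$ lies in $B_k$ for all large $k$. For these $k$ admissibility gives $\Phi_k(a_j)=b_j$,
and hence $\Phi(a_j)=b_j$.
\end{proof}

\begin{remark}
\label{general}
Theorem 1.3 of \cite{FIKP} gives $\Omega$ and $\Phi$ for a tame sequence in any proper closed subvariety
of $\C^m$, $m>1$. To obtain this, change coordinates so that $a_j\in H_j$ and let $G$ be the group of all
holomorphic automorphisms. We only have to prove the one-point case of lemma \ref{move} (b)
for $E$ in a proper closed subvariety $Y$ and for an unbounded set $Z$.
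Enlarge $E$ to the intersection of $Y$ with a large ball containing $B\cup E$. Then
$K=B\cup E\cup F$ is polynomially convex (\cite{F1999}, Lemma 6.5).
Choose a hyperplane through $p$ which misses $F$ and is not contained in $Y$. A shear $\tau$ of the form
(\ref{tau}) parallel to this hyperplane fixes $F$, is close to the identity on $K$, and can be chosen with
$\tau^{-1}(p)\notin K$. By Proposition 2.1 of \cite{F1999}, any point outside a polynomially
convex compact set can be taken to any other by an automorphism which approximates the identity on that
set and fixes a given finite subset of it. Take a point of $Z\bs K$ to $\tau^{-1}(p)$ in this way
and follow by $\tau$. Unlike the proof of theorem \ref{Shears}, this extension does use Anders\'en-Lempert theory.
\end{remark}

\section{Embeddings with a prescribed first coordinate}
\label{sec3}
Let $X$ be a Stein manifold of dimension $n$. A holomorphic map $h\colon X\to\C^n$ is {\em almost proper}
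if the preimage of every compact set has compact connected components.
Such maps exist by a theorem of Bishop \cite{Bis}.
The linear maps $T_xX\to\C^n$ $(x\in X)$ with $i$-dimensional kernel form a submanifold $\Sigma_i$ of
codimension $i^2$ in the bundle $\mathrm{Hom}(TX,\C^n)$. We say that $h$ has {\em generic rank strata} if $dh$
is transverse to every $\Sigma_i$. In that case the set where $\dim\ker dh\ge i$ is empty or has
dimension at most $n-i^2$.

We quote the embedding theorem in the form in which it is proved, with the first $n$ components given
beforehand. A complete exposition is in \cite[\S\S 9.3--9.4]{Book}, and an outline in \cite[\S 2.2]{Survey}.

\begin{theorem}
\label{EGS}
{\rm (Eliashberg and Gromov \cite{EG}, Sch\"urmann \cite{Sch}.)}
Let $n>1$ and $q=\left[\frac n2\right]+1$. If $h\colon X\to\C^n$ is almost proper and has generic rank strata,
then there is a holomorphic map $g\colon X\to\C^q$ such that $(h,g)\colon X\to\C^{n+q}$ is a proper embedding.
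\end{theorem}

The required base map comes from Bishop's argument, carried out with interpolation as in \cite{Pr}.
We include the proof.

\begin{lemma}
\label{base}
For every discrete sequence $\{a_j\}\subset X$ there is an almost proper map $h\colon X\to\C^n$ with
generic rank strata such that $h(a_j)=(j,0,\ldots,0)$ for all $j$.
\end{lemma}

\begin{proof}
Put $A=\{a_j\}$. The holomorphic maps with the prescribed values on $A$ form a nonempty closed affine
subspace $\cH$ of the Fr\'echet space $\cO(X,\C^n)$. By Baire's theorem it is enough to show that each of
the two properties holds on a residual subset of $\cH$.

For a compact set $T\subset\Sigma_i$, transversality of $dh$ to $\Sigma_i$ at the points of $T$ is an open
condition. By Cartan's theorems there are finitely many holomorphic maps $u_l\colon X\to\C^n$, vanishing on $A$,
whose differentials span $\mathrm{Hom}(T_xX,\C^n)$ for all $x$ near the projection of $T$.
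By Sard's theorem $h+\sum t_lu_l$ satisfies the condition for almost all $(t_l)$, so the condition is also dense.
Countably many sets $T$ cover the $\Sigma_i$, and this settles the rank strata.

Exhaust $X$ by compact sets $L_k$, and let $\|\cdot\|$ be the maximum norm on $\C^n$.
Let $\cU_k$ be the set of $h\in\cH$ such that $\|h\|>k$ on the boundary of some open set $U$ with
$L_k\subset U\Subset X$. It is open. Every $h\in\bigcap_k\cU_k$ is almost proper, since a connected set on which
$h$ is bounded meets $U$ and misses $\di U$ when $k$ is large. It remains to approximate a given $h\in\cH$,
on a given compact set $L\supset L_k$, by elements of $\cU_k$.

Take an almost proper map $u\colon X\to\C^n$, scaled so that $\|u\|<1$ on $L$ and $\|u(a_j)\|\ne1$ for all $j$.
Let $U$ be the union of the finitely many components of $\{\|u\|<1\}$ which meet $L$.
Then $U\Subset X$ and $\|u\|=1$ on $\di U$. On the $\cO(X)$-convex hull $K$ of $\overline U$ we have $\|u\|\le1$,
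and $A\cap K$ is finite. So there is $t>1$ with $\|tu\|<1$ on $L\cup(A\cap K)$. The maps
\[
	w_\nu=\bigl((tu_1)^\nu,\ldots,(tu_n)^\nu\bigr)
\]
tend to zero uniformly on this set as $\nu\to\infty$, while $\|w_\nu\|=t^\nu$ on $\di U$.
Interpolating $w_\nu$ on the finite set $A\cap K$ by combinations of fixed holomorphic functions gives maps which
tend to zero on $K$. By the Oka-Weil theorem with interpolation, these can be approximated on $K$ by
holomorphic maps $v_\nu\colon X\to\C^n$ which equal $w_\nu$ on all of $A$; thus $v_\nu\to0$ on $K$.
Now $h+w_\nu-v_\nu$ lies in $\cH$, converges to $h$ uniformly on $L$, and belongs to $\cU_k$ for large $\nu$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Start}]
Take $h$ from lemma \ref{base} and then $g$ from theorem \ref{EGS}. Since
$n+q=\left[\frac{3n}{2}\right]+1\le m$, we may put $f_0=(h,g,0,\ldots,0)$.
This also completes the proof of theorem \ref{Main}.
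\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
E.\ Anders\'en and L.\ Lempert, On the group of holomorphic automorphisms of $\C^n$.
Invent.\ Math.\ {\bf 110} (1992), 371--388.

\bibitem{Bis}
E.\ Bishop, Mappings of partially analytic spaces.
Amer.\ J.\ Math.\ {\bf 83} (1961), 209--242.

\bibitem{BF}
G.\ Buzzard and F.\ Forstneri\v c, An interpolation theorem for holomorphic automorphisms of $\C^n$.
J.\ Geom.\ Anal.\ {\bf 10} (2000), 101--108.

\bibitem{DE}
P.\ G.\ Dixon and J.\ Esterle, Michael's problem and the Poincar\'e-Fatou-Bieberbach phenomenon.
Bull.\ Amer.\ Math.\ Soc.\ {\bf 15} (1986), 127--187.

\bibitem{EG}
Y.\ Eliashberg and M.\ Gromov, Embeddings of Stein manifolds of dimension $n$ into the affine space
of dimension $3n/2+1$. Ann.\ of Math.\ {\bf 136} (1992), 123--135.

\bibitem{Fs}
O.\ Forster, Plongements des vari\'et\'es de Stein.
Comment.\ Math.\ Helv.\ {\bf 45} (1970), 170--184.

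\bibitem{F1999}
F.\ Forstneri\v c, Interpolation by holomorphic automorphisms and embeddings in $\C^n$.
J.\ Geom.\ Anal.\ {\bf 9} (1999), 93--117.

\bibitem{Book}
F.\ Forstneri\v c, {\em Stein Manifolds and Holomorphic Mappings}, 2nd edition. Springer, Cham, 2017.

\bibitem{Survey}
F.\ Forstneri\v c, Holomorphic embeddings and immersions of Stein manifolds: a survey.
arXiv:1709.05630.

\bibitem{FIKP}
F.\ Forstneri\v c, B.\ Ivarsson, F.\ Kutzschebauch and J.\ Prezelj, An interpolation theorem for proper
holomorphic embeddings. Math.\ Ann.\ {\bf 338} (2007), 545--554; arXiv:math/0511122.

\bibitem{FR}
F.\ Forstneri\v c and J.-P.\ Rosay, Approximation of biholomorphic mappings by automorphisms of $\C^n$.
Invent.\ Math.\ {\bf 112} (1993), 323--349.

\bibitem{KLW}
F.\ Kutzschebauch, E.\ L\o w and E.\ F.\ Wold, Embedding some Riemann surfaces into $\C^2$ with interpolation.
Math.\ Z.\ {\bf 262} (2009), 603--611.

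\bibitem{Pr}
J.\ Prezelj, Interpolation of embeddings of Stein manifolds on discrete sets.
Math.\ Ann.\ {\bf 326} (2003), 275--296.

\bibitem{RR}
J.-P.\ Rosay and W.\ Rudin, Holomorphic maps from $\C^n$ to $\C^n$.
Trans.\ Amer.\ Math.\ Soc.\ {\bf 310} (1988), 47--86.

\bibitem{Sch}
J.\ Sch\"urmann, Embeddings of Stein spaces into affine spaces of minimal dimension.
Math.\ Ann.\ {\bf 307} (1997), 381--399.

\bibitem{Si}
C.\ L.\ Siegel, Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten.
Nachr.\ Akad.\ Wiss.\ G\"ottingen, Math.-Phys.\ Kl.\ IIa (1955), 71--77.

\end{thebibliography}
\end{document}
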